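\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Pseudolocality on incomplete manifolds]{A short proof of the pseudolocality theorem for Ricci flows on incomplete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Cheng proved that a relatively compact ball with almost Euclidean local $\bnu$-entropy admits, on a smaller ball and for a uniform time, a Ricci flow satisfying the pseudolocality estimates. We give a simpler proof. We add an absorbing potential to the conjugate heat equation and apply Perelman's entropy formula on a closed manifold. This gives almost monotonicity of the entropy for every local flow with $|\Rm|\le K/t$, complete or not. Entropy minimizers, differential Harnack inequalities and heat kernel estimates are not used, and no entropy losses have to be summed over the steps of the construction.
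\end{abstract}

\maketitle

\section{Introduction}

A family of Riemannian metrics $g(t)$ is a Ricci flow, in the sense of Hamilton \cite{H1}, if
\[
\partial_t g=-2\Rc(g).
\]
Perelman discovered that an almost Euclidean region cannot develop large curvature at once under this flow, however the rest of the manifold looks.

\begin{thm}[Perelman {\cite[Theorem 10.1]{P}}]
Given $\alpha>0$ and $n\ge2$, one can find $\delta,\epsilon_0>0$ for which the following holds. Let $g(t)$, $0\le t\le(\epsilon r_0)^2$, $\epsilon\le\epsilon_0$, be a Ricci flow on a closed $n$-manifold. Assume that at time $0$ the ball $B(x_0,r_0)$ has $R\ge-r_0^{-2}$, and that its regular subdomains satisfy $\operatorname{Area}(\partial\Omega)^n\ge(1-\delta)n^n\omega_n\Vol(\Omega)^{n-1}$. Then $|\Rm|\le\alpha/t+(\epsilon r_0)^{-2}$ on $B_{g(t)}(x_0,\epsilon r_0)$ for $t>0$.
\end{thm}

Chau, Tam and Yu \cite{CTY} treated complete flows of bounded curvature, and Tian and Wang \cite{TW} found a version with Ricci curvature and volume hypotheses. Wang \cite{W1,W2} unified these results by means of the local entropy. For $u\ge0$ and $\tau>0$ put $c_\tau=n+\frac n2\log(4\pi\tau)$ and
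\[
\W(g,u,\tau)=\int\Big\{\tau\big(4|\nabla\sqrt u|^2+Ru\big)-u\log u-c_\tau u\Big\}\,dv_g .
\]
The local entropies of an open set $\Omega$ are
\begin{gather*}
\bmu(\Omega,g,\tau)=\inf\Big\{\W(g,\varphi^2,\tau):\ 0\le\varphi\in W^{1,2}_0(\Omega),\ \int\varphi^2dv_g=1\Big\},\\
\bnu(\Omega,g,\tau)=\inf_{0<s\le\tau}\bmu(\Omega,g,s).
\end{gather*}
Other proofs of pseudolocality, through the Nash entropy, were given by Chan, Ma and Zhang \cite{CMZ} and by He and Yan \cite{HY}. Huang and Peng \cite{HP1,HP2} recently removed the curvature bound for complete flows.

Completeness cannot simply be dropped. Topping found incomplete flows with flat initial data whose curvature blows up arbitrarily soon; see \cite[Chapter 21]{RF3}. Cheng showed that one can nevertheless always construct \emph{some} local flow with the expected estimates.

\begin{thm}[Cheng {\cite[Theorem 1.2]{C1}}]\label{main}
Given $\alpha>0$ and $n\ge2$, one can find $\delta=\delta(\alpha,n)>0$ and $\epsilon=\epsilon(\alpha,n)>0$ for which the following holds. Let $(M^n,g_0)$ be a possibly incomplete Riemannian manifold and let $T>0$. Assume that
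\[
B_{g_0}(x_0,\delta^{-1}\sqrt T)\Subset M,\qquad \bnu\big(B_{g_0}(x_0,\delta^{-1}\sqrt T),g_0,T\big)\ge-\delta^2 .
\]
Then for every $\eta\in(0,1)$ the metric $g_0$ is the initial value of a smooth Ricci flow on $B_{g_0}(x_0,(1-\eta)\delta^{-1}\sqrt T)\times[0,(\epsilon\eta)^2T]$ such that, at every point $(x,t)$ of this set with $t>0$,
\begin{equation}\label{goal}
|\Rm|(x,t)\le\frac\alpha t,\qquad
\inf_{0<\rho<\alpha^{-1}\sqrt t}\frac{\Vol B_{g(t)}(x,\rho)}{\rho^n}\ge(1-\alpha)\omega_n .
\end{equation}
\end{thm}

The flow is constructed on a slightly larger ball, in which the balls in \eqref{goal} are relatively compact. Our proof gives $\epsilon=\frac12$.

Cheng builds the flow by the method of Hochard \cite{Ho1} and Simon and Topping \cite{ST2}, which completes the metric conformally and restarts the flow an uncontrolled number of times. The difficulty is to carry the entropy bound through all these restarts. Cheng does it one complete piece at a time. On each piece he takes a minimizer of the local entropy and applies the differential Harnack inequality of Wang \cite{W1} and Zhang \cite{Z}. At every stage of the induction he then sums the losses of all earlier pieces along a chain of nested balls. The argument of \cite{HP2} for complete flows also rests on minimizers and this Harnack inequality.

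We keep the restarting method and replace the entropy argument by a single estimate, Lemma \ref{key}, which holds for any incomplete flow with $|\Rm|\le K/t$. Its proof uses only the maximum principle and the first variation of $\W$, for smooth positive functions on a closed manifold. The induction then carries nothing but the bound $|\Rm|\le1/t$.

The new ingredient, as far as we know, is the absorbing potential in Lemma \ref{key}, together with its barrier. Confining a diffusion by a large potential is a classical device, and barriers built from the distance function are due to Perelman \cite{P}. The compactness argument in Section 3 follows \cite{P,W2,C1}, and the induction is arranged as in Lee and Topping \cite{LT}. The rigidity statement in Lemma \ref{rigid} is known \cite{W2,C1,C2}. We include a proof, based on Cheng's expansion of $\W$ in \cite{C2}, so that no pseudolocality or $\epsilon$-regularity theorem enters indirectly.

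Section 2 lists the standard facts we need and proves the two lemmas. Theorem \ref{main} is proved in Section 3. Section 4 recovers two applications from \cite{C1}.

\section{Preliminaries}

Manifolds are connected and have dimension $n$. We write $B_t=B_{g(t)}$, $d_t=d_{g(t)}$ and $\square=\partial_t-\Delta$. A \emph{test density} on $\Omega$ is a function $w=\varphi^2$ with $\int w=1$, where $\varphi\ge0$ is Lipschitz with compact support in $\Omega$. Note that $\bnu$ is unchanged when $g$ and $\tau$ are scaled by the same factor, and does not decrease when $\Omega$ or $\tau$ is made smaller.

The first fact combines Hochard's conformal completion with Shi's existence theorem \cite{Sh}.

\begin{thm}[{\cite[Corollaire IV.1.2]{Ho2}, \cite[Proposition 4.2]{LT}}]\label{restart}
There are $\Lambda(n)\ge1$ and $\beta(n)\in(0,\Lambda^{-1}]$ with this property. If $(N,h)$ is possibly incomplete and $|\Rm(h)|\le\rho^{-2}$, then on $\{y:B_h(y,\rho)\Subset N\}\times[0,\beta\rho^2]$ there is a smooth Ricci flow starting from $h$ with $|\Rm|\le\Lambda\rho^{-2}$.
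\end{thm}

Next come the usual distance estimates. They are proved along minimizing geodesics and do not require completeness.

\begin{thm}[{\cite[Lemma 8.3]{P}, \cite[Corollary 3.3]{ST1}}]\label{dist}
Let $g(t)$ be a Ricci flow on $M$.

\textup{(a)} If $B_0(x,a)\Subset M$ and $|\Rm|\le K/t$ on this ball, then $B_t(x,a-\gamma\sqrt{Kt})\subset B_0(x,a)$, where $\gamma=\gamma(n)$.

\textup{(b)} If $B_t(x,a)\Subset M$, $0<r\le d_t(x,y)<a$ and $\Rc\le(n-1)\kappa$ on $B_t(x,r)$, then $d=d_t(x,\cdot)$ satisfies $\square d\ge-(n-1)(\frac23\kappa r+r^{-1})$ and $|\nabla d|=1$ at $(y,t)$ in the barrier sense. That is, these hold for a smooth function touching $d$ from above at $(y,t)$.
\end{thm}

We also need Perelman's two variation formulas.

\begin{thm}[{\cite[\S1.1 and \S3.1]{P}}]\label{var}
On a closed manifold let $u=(4\pi\tau)^{-n/2}e^{-f}$ be smooth, and put $S=\Rc+\nabla^2f-g/2\tau$. The derivative of $\W$ at $(g,u,\tau)$ in the direction $(-2\Rc,\,-\Delta u+Ru,\,-1)$ is $2\tau\int|S|^2u$. For a symmetric $2$-tensor $E$, the derivative in the direction $(E,\,-\frac12(\tr E)u,\,0)$ is $-\tau\int\langle E,S\rangle u$.
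\end{thm}

Finally, we use Shi's local derivative estimates \cite{Sh} and Cheeger--Gromov compactness in the following form \cite{CGT,H2}, \cite[Chapter 5]{MT}. Suppose that the balls $B(x_i,A_i)\Subset M_i$ have $A_i\to\infty$, that $|\nabla^j\Rm|\le C_j$ on them for all $j\ge0$, and that $\inf_i\Vol B(x_i,1)>0$. Then a subsequence converges in the pointed smooth sense to a complete manifold.

The next lemma will identify such limits.

\begin{lem}\label{rigid}
Let $(X,g)$ be complete. If $\W(g,w,\tau)\ge0$ for all test densities $w$ and all $\tau\in(0,1]$, then $X$ is isometric to $\mathbb R^n$.
\end{lem}

\begin{proof}
In normal coordinates $z$ at a point $p$ write $dv=e^hdz$. The standard expansion \cite{G} is $h=h_2+h_3+h_4+O(|z|^5)$, where $h_j$ is homogeneous of degree $j$ and
\[
h_2=-\tfrac16\Rc(z,z),\qquad h_4=-\tfrac1{40}(\nabla^2_{z,z}\Rc)(z,z)-\tfrac1{180}|\Rm(\cdot,z)z|^2 .
\]
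Let $G=(4\pi\tau)^{-n/2}e^{-|z|^2/4\tau}$. Take the test density $w=Z^{-1}\chi^2Ge^{-2h}$, where $\chi$ is a fixed cutoff equal to $1$ near $p$ and $Z$ normalizes the mass. The cutoff contributes only $O(e^{-c/\tau})$. By the Gauss lemma and the identity $\operatorname{div}(zGe^{-h})=(n-|z|^2/2\tau-z\cdot\partial h)Ge^{-h}$,
\[
\W(g,w,\tau)=\int\big(z\cdot\partial h+2h+4\tau|\nabla h|^2+\tau R\big)w\,dv+\log Z+O(e^{-c/\tau}).
\]
Let $\EE$ and $\Var$ be the mean and variance for $G\,dz$. We expand the weight $Z^{-1}e^{-h}$; odd terms have mean zero. With curvatures evaluated at $p$, and up to $o(\tau^2)$, the integral equals
\[
4\EE h_2+\tau R+6\EE h_4+\tau^2\Delta R+4\tau\EE|\partial h_2|^2-4\Var h_2 ,
\]
and $\log Z$ equals $-\EE h_2-\EE h_4+\frac12\Var h_2$. From $\EE z^iz^j=2\tau\delta^{ij}$, Wick's formula and the Bianchi identities,
\begin{gather*}
3\EE h_2=-\tau R,\qquad \Var h_2=\tau\EE|\partial h_2|^2=\tfrac29\tau^2|\Rc|^2,\\
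5\EE h_4=-\tau^2\big(\Delta R+\tfrac19|\Rc|^2+\tfrac16|\Rm|^2\big).
\end{gather*}
Hence $\W(g,w,\tau)=-\frac16\tau^2|\Rm|^2(p)+o(\tau^2)$ as $\tau\to0$, and $X$ is flat.

Let $\pi:\mathbb R^n\to X$ be the universal covering and take $\tau=1$. Cutting off $G$ gives test densities $w_j\to G$ on $\mathbb R^n$ with $\W(w_j)\to\W(G)=0$. Let $\bar w_j$ be the sum of $w_j$ over the fibres of $\pi$, a test density on $X$. By Cauchy--Schwarz, summing over fibres does not increase the gradient term, so
\[
0\le\W(\bar w_j)\le\W(w_j)-\int_{\mathbb R^n} w_j\log\frac{\bar w_j\circ\pi}{w_j}.
\]
If there were a deck transformation $\psi\ne\mathrm{id}$, Fatou's lemma would bound the lower limit of the last integral from below by $\int G\log(1+G\circ\psi/G)>0$. This is impossible, so $\pi$ is an isometry.
\end{proof}

We come to the main estimate. We shall run a test density backward in time while absorbing it at a rate $k\approx tq^4$, where $q$ is roughly the reciprocal of the distance to the boundary of a ball. The factor $t$ cancels the nonintegrable $1/t$ in the curvature bound. The power $4$ makes $q^6$ a supersolution, and this one barrier controls every error term.

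\begin{lem}\label{key}
For each $K\ge1$ there is $C_0=C_0(n,K)$ with this property. Let $A\ge C_0$ and $\theta\ge0$. Let $g(t)$, $t\in[0,1]$, be a smooth, possibly incomplete Ricci flow on $M$ such that $B:=B_0(x,4A)\Subset M$ and
\[
|\Rm|\le K/t\ \text{ on }B\times(0,1],\qquad \bnu(B,g(0),2)\ge-\theta .
\]
Then every test density $w$ on $(B_1(x,A),g(1))$ and every $\tau_1\in(0,1]$ satisfy
\[
\W(g(1),w,\tau_1)\ge-\theta-C_0A^{-4}\big(1+\log_+\sup w\big).
\]
\end{lem}

\begin{proof}
By approximation we may assume that $\sqrt w$ is smooth. Put $L=1+\log_+\sup w$. For $C_0$ large, Theorem \ref{dist}(a) gives $B_t(x,3A)\subset B$ for all $t$.

Double a compact smooth domain containing $\overline B$ in its interior, to get a closed manifold $N$. Using a cutoff, extend $g(t)$ from a neighbourhood of $\overline B$ to any smooth family of metrics on $N$. Write
\[
\partial_tg=-2\Rc+E,\qquad H=R-\tfrac12\tr E .
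\]
Then $E=0$ on $B$ and $\partial_t\,dv=-H\,dv$. From now on we work on $N$, with a small parameter $\sigma>0$ that will tend to $0$. Constants $C$ depend only on $n$ and $K$. Constants $C_*$ may depend on all the data, including the extension, but not on $\sigma$.

\smallskip
\emph{Step 1: the barrier.} Let $d=d_t(x,\cdot)$. Where $0<d<3A$ and $t>0$, Theorem \ref{dist}(b) with $r=\min\{d,\sqrt t\}$ gives $\square d\ge-C(d^{-1}+t^{-1/2})$. Thus $\square(d^2+t)\ge-C(1+d/\sqrt t)$, and this also holds at $d=0$, where $d^2$ is smooth. Since the square root is concave, $\square\sqrt{d^2+t}\ge-C/\sqrt t$. So for a suitable $b=b(n,K)>0$ the function $\zeta=\sqrt{d^2+t}+b\sqrt t$ satisfies, in the barrier sense,
\[
\square\zeta\ge49/\sqrt t,\qquad|\nabla\zeta|\le1\qquad\text{on }\ \U:=\{\zeta<3A\}\subset B\times[0,1],\quad t>0.
\]
Define
\[
q=\frac1{(3A-\zeta)_++\sigma}\qquad\text{on }N\times[0,1].
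\]
Then $(4A)^{-1}\le q\le\sigma^{-1}$, $|\nabla q|\le q^2$, and $q=\sigma^{-1}$ outside $\U$. If $C_0\ge b+1$, then $q(\cdot,1)\le A^{-1}$ on $B_1(x,A)$. We claim that for $t>0$, in the barrier sense,
\begin{equation}\label{barrier}
(\square+tq^4)\,q^6\ge0\qquad\text{on all of }N .
\end{equation}
Outside $\U$ the constant $\sigma^{-6}$ is an upper barrier. On $\U$, with $y=\sqrt t\,q$,
\[
(\square+tq^4)\,q^6\ge\frac{294\,q^7}{\sqrt t}-42q^8+tq^{10}=q^8\Big(\frac{294}y-42+y^2\Big).
\]
This is nonnegative both when $y\le7$ and when $y\ge7$, which proves \eqref{barrier}.

Mollifying $\frac54q^2$ gives a smooth function $p$ on $N\times[0,1]$ with $q^2\le p\le2q^2$ and $|\nabla p|\le3q^3$. Our potential is $k=tp^2$. For $t>0$ it satisfies
\begin{equation}\label{k}
tq^4\le k\le4tq^4,\qquad|\nabla k|^2/k\le36q^6 .
\end{equation}

\smallskip
\emph{Step 2: the absorbed density.} Let $u>0$ be the smooth solution on $N\times[0,1]$ of the linear backward problem
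\[
\partial_tu=-\Delta u+(H+k)u,\qquad u(1)=w+\sigma^7 .
\]
We claim that for small $\sigma$ and all $t$,
\begin{equation}\label{u}
\int u\le1+C_*\sigma,\qquad\int q^6u\le2A^{-6},\qquad u\le C_*,\qquad\log u\le L+\frac Ct .
\end{equation}
The first bound holds because $\frac d{dt}\int u=\int ku\ge0$.

For the second, fix $s<1$ and solve $(\square+k)\xi=0$ on $[s,1]$ with $\xi(s)=q^6(s)$. By \eqref{barrier}, \eqref{k} and the maximum principle, $\xi\le q^6$. Since $\int\xi u$ is constant in time,
\[
\int q^6u\,\Big|_{t=s}\le\int q^6u\,\Big|_{t=1}\le A^{-6}+C_*\sigma .
\]

The last two bounds follow from the maximum principle for $u$. Indeed, $H+k\ge-C_*$ gives $u\le C_*$. Also $H+k\ge-n^2K/t$ everywhere: on $\U$ we have $H=R$, while outside $\U$ we have $H+k+1/t\ge-C_*+t\sigma^{-4}+1/t\ge-C_*+2\sigma^{-2}\ge0$. Hence $u\le(1+\sup w)\,t^{-n^2K}$.

\smallskip
\emph{Step 3: the entropy.} Let $\tau=\tau_1+1-t\in(0,2]$. The velocity of $(g,u,\tau)$ is the sum of the two directions in Theorem \ref{var} and the direction $(0,ku,0)$. Differentiating the definition of $\W$ in the third direction, we get
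\begin{align*}
\frac{d}{dt}\W(g,u,\tau)={}&\tau\int\big(2|S|^2-\langle E,S\rangle\big)u+\tau\int\Big(2\langle\nabla k,\nabla u\rangle+k\frac{|\nabla u|^2}u\Big)\\
&+\int k\,(\tau R-\log u-1-c_\tau)\,u .
\end{align*}
Completing the square in the first two integrals gives $\frac d{dt}\W\ge-\int\Phi u$, where
\[
\Phi=\tfrac14|E|^2+2|\nabla k|^2/k+k\,(2|R|+\log_+u+C).
\]
We estimate $\Phi$ by \eqref{k} and \eqref{u}. On $\U$ we have $E=0$, and the last bracket is at most $CL/t$. So
\[
\Phi\le72q^6+CLq^4\le CLA^2q^6\qquad\text{on }\U.
\]
Outside $\U$ we have $\Phi\le72q^6+C_*\sigma^{-4}\le73q^6$ for small $\sigma$. Therefore $\int\Phi u\le CLA^{-4}$ by \eqref{u}, and
\begin{equation}\label{mono}
\W(g(0),u(0),\tau_1+1)\le\W(g(1),w+\sigma^7,\tau_1)+CLA^{-4}.
\end{equation}

\smallskip
\emph{Step 4: the limit $\sigma\to0$.} Since $|\nabla\sqrt{w+\sigma^7}|\le|\nabla\sqrt w|$, the upper limit of the right side of \eqref{mono} is at most $\W(g(1),w,\tau_1)+CLA^{-4}$. By \eqref{u} and \eqref{mono}, the functions $\sqrt{u(0)}$ are bounded in $L^\infty(N)$ and in $W^{1,2}(N)$. A subsequence converges weakly in $W^{1,2}$ and almost everywhere to some $\varphi\ge0$ with $m:=\int\varphi^2\le1$.

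By \eqref{u}, the mass of $u(0)$ outside $B_0(x,3A)$ is at most $2\sigma^6$. So $\varphi$ vanishes there, and $\varphi\in W^{1,2}_0(B)$. If $m>0$, the entropy hypothesis gives
\[
\W(g(0),\varphi^2,\tau_1+1)=m\,\W(g(0),\varphi^2/m,\tau_1+1)-m\log m\ge-\theta .
\]
If $m=0$, the left side is $0\ge-\theta$. The lemma now follows from \eqref{mono}, by weak lower semicontinuity of the gradient term and dominated convergence for the other terms.
\end{proof}

\section{The proof of the pseudolocality theorem on incomplete manifolds}

The plan is as follows. Theorem \ref{restart} prolongs a local flow with $|\Rm|\le1/t$ by a fixed factor in time, but worsens the bound to $K/t$. Lemmas \ref{key} and \ref{rigid} improve $K/t$ back to $\alpha/t$ on a smaller ball. This improvement refers only to the initial entropy and not to the way the flow was made, so we can prove it first.

\begin{thm}\label{improve}
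For each $K\ge1$ and $\alpha>0$ there is $A=A(n,K,\alpha)\ge1$ with this property. Let $g(t)$, $t\in[0,s]$, be a smooth, possibly incomplete Ricci flow on $M$ such that $B:=B_0(x,4A\sqrt s)\Subset M$ and
\[
|\Rm|\le K/t\ \text{ on }B\times(0,s],\qquad\bnu(B,g(0),2s)\ge-A^{-1}.
\]
Then $B_s(x,\alpha^{-1}\sqrt s)\Subset M$, and \eqref{goal} holds at $(x,s)$.
\end{thm}

\begin{proof}
Rescale so that $s=1$. For large $A$, Theorem \ref{dist}(a) gives $B_1(x,3A)\subset B$, and hence the first assertion. Shi's estimates on $[\frac12,1]$ give $|\nabla^j\Rm|\le C_j(n,K)$ on $B_1(x,A)$ at time $1$.

We next bound $v=\Vol B_1(x,1)$ from below. Let $w$ be the test density proportional to $\min\{1,(2-d_1(x,\cdot))_+\}^2$. Then $\sup w\le1/v$, and $\Vol B_1(x,2)\le Cv$ by Bishop--Gromov, with $C=C(n,K)$. Jensen's inequality gives $-\int w\log w\le\log(Cv)$. Together with Lemma \ref{key} this yields
\[
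-1-C_0A^{-4}\big(1+\log_+(1/v)\big)\le\W(g(1),w,1)\le C+\log v .
\]
Hence $v\ge v_0(n,K)>0$ for large $A$.

Suppose that \eqref{goal} fails for a sequence $(M_i,g_i(t),x_i)$ with $A_i\to\infty$. A subsequence of $(M_i,g_i(1),x_i)$ converges smoothly to a complete manifold $(X,g)$. Fix a test density $w$ on $X$ and $\tau\in(0,1]$. Transplant $w$ to $M_i$ and normalize it. For large $i$ the resulting densities are uniformly bounded and supported in $B_1(x_i,A_i)$, so Lemma \ref{key} gives $\W(g,w,\tau)\ge0$ in the limit. By Lemma \ref{rigid}, $X=\mathbb R^n$.

Smooth convergence to $\mathbb R^n$ implies that $|\Rm|(x_i,1)\to0$, and that $\rho^{-n}\Vol B_1(x_i,\rho)\to\omega_n$ uniformly for $0<\rho\le\alpha^{-1}$. Thus \eqref{goal} holds for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\alpha\le1$. Take $\beta,\Lambda$ from Theorem \ref{restart} and $\gamma$ from Theorem \ref{dist}. Put $K=2\Lambda$, and take $A$ from Theorem \ref{improve}. Choose $D\ge\beta^{-1/2}$ so large that
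\begin{equation}\label{D}
D\big(1-(1+\beta)^{-1/2}\big)\ge4A+\gamma+1 .
\end{equation}
Set $\delta=1/D$, $\epsilon=\frac12$, $r=\delta^{-1}\sqrt T$ and $t_*=(\epsilon\eta)^2T$. For an integer $J\ge1$ let
\[
t_j=(1+\beta)^{j-J}t_*,\qquad\Omega_j=B_{g_0}\big(x_0,r-D\sqrt{t_j}\big),\qquad0\le j\le J .
\]
Fix $J$ so large that $|\Rm(g_0)|\le\beta/t_0$ on the relatively compact ball $B_{g_0}(x_0,r)$. We show by induction that there is a Ricci flow on $\Omega_j\times[0,t_j]$ which starts from $g_0$ and satisfies $|\Rm|\le1/t$.

For $j=0$, apply Theorem \ref{restart} to $B_{g_0}(x_0,r)$ with $\rho^2=t_0/\beta$. This suffices because $\rho\le D\sqrt{t_0}$ and $\Lambda\rho^{-2}\le1/t_0$.

Suppose that the flow has been constructed for some $j<J$, and let
\[
\Omega'=B_{g_0}\big(x_0,r-(D+\gamma+1)\sqrt{t_j}\big).
\]
For $y\in\Omega'$, Theorem \ref{dist}(a) gives $B_{t_j}(y,\sqrt{t_j})\subset B_0(y,(\gamma+1)\sqrt{t_j})\Subset\Omega_j$. So Theorem \ref{restart}, applied to $(\Omega_j,g(t_j))$ with $\rho^2=t_j$, continues the flow on $\Omega'$ to the time $t_{j+1}=t_j+\beta t_j$. The continued flow is smooth across $t_j$, since the equation determines all time derivatives from $g(t_j)$. On the new interval $|\Rm|\le\Lambda/t_j\le K/t$. Hence $|\Rm|\le K/t$ on all of $\Omega'\times(0,t_{j+1}]$.

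Now let $y\in\Omega_{j+1}$ and $0<s\le t_{j+1}$. By \eqref{D}, $B_0(y,4A\sqrt s)\Subset\Omega'$. Since $2s\le T$,
\begin{equation}\label{used}
\bnu\big(B_0(y,4A\sqrt s),g_0,2s\big)\ge-\delta^2\ge-A^{-1}.
\end{equation}
Theorem \ref{improve}, applied to the flow on $\Omega'$, gives \eqref{goal} at $(y,s)$. In particular $|\Rm|\le1/t$ on $\Omega_{j+1}\times(0,t_{j+1}]$, which completes the induction.

The last step gives \eqref{goal} on $\Omega_J\times(0,t_*]$. Since $\Omega_J=B_{g_0}(x_0,(1-\eta/2)r)$ contains $B_{g_0}(x_0,(1-\eta)r)$, the theorem is proved.
\end{proof}

\section{Applications}

The existence and rigidity theorems of \cite[Section 4]{C1} follow quickly. Their versions with scalar curvature and isoperimetric hypotheses are then obtained as in \cite{C1}, from \cite[Lemma 3.5]{W1}.

\begin{thm}[\cite{C1}]
Let $\delta=\delta(\alpha,n)$ be the constant chosen above. Let $(M,g_0)$ be complete, with $\bnu(B_{g_0}(y,\delta^{-1}\sqrt T),g_0,T)\ge-\delta^2$ for every $y\in M$. Then there is a complete Ricci flow on $M\times[0,T/4]$ which starts from $g_0$ and satisfies \eqref{goal}.
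\end{thm}

\begin{proof}
In Section 3 the entropy hypothesis was used only in \eqref{used}, and $4A\le\delta^{-1}$. So the induction works with $t_*=T/4$ and any radius $r>D\sqrt{t_*}$. Let $r\to\infty$. The flows have the same initial metric and satisfy $|\Rm|\le1/t$. By Chen's local estimate \cite[Theorem 3.1]{Ch} and Shi's estimates, their curvatures and all derivatives are bounded on compact sets up to $t=0$, uniformly in $r$. A subsequence therefore converges locally smoothly to a flow on $M$. This flow is complete by Theorem \ref{dist}(a), and \eqref{goal} passes to the limit.
\end{proof}

\begin{thm}[\cite{C1,C2}]
A complete manifold with $\bnu(M,g,T)\ge0$ for some $T>0$ is isometric to $\mathbb R^n$.
\end{thm}

\begin{proof}
Rescale so that $T=1$ and apply Lemma \ref{rigid}.
\end{proof}

\end{document}
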